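\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\p}{\partial}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\Crit}{{\mathrm{Crit}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Compactness for $L^2$-moduli spaces of symplectic vortices]{A short proof of compactness for $L^2$-moduli spaces of symplectic vortices on Riemann surfaces with cylindrical ends}
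\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group $G$ act on a closed symplectic manifold $(X,\omega)$ with a moment map $\mu$ having $0$ as a regular value. Chen and Wang compactified the moduli space of finite energy symplectic vortices on a surface with cylindrical ends by adding sphere bubbles and chains of vortices on cylinders. We give a short proof of their theorem, for any $G$ and with finite stabilizers allowed on $\mu^{-1}(0)$. The analysis on the ends is reduced to one inequality, which comes from Stokes' theorem in a slice for the $G$-action. No action functional, Hessian or Morse--Bott theory is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main theorem}

Let $(X,\omega)$ be a closed Hamiltonian $G$-manifold with moment map $\mu$, and let $P$ be a principal $G$-bundle over a Riemann surface $\Sigma$. A connection $A$ and an equivariant map $u:P\to X$ form a symplectic vortex if
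\begin{equation}\label{vortex}
\left\{\begin{array}{l}
\bar\p_{J,A}(u)=0\\
*F_A+\mu(u)=0 .
\end{array}\right.
\end{equation}
These equations are due to Cieliebak, Gaio and Salamon \cite{CGS} and to Mundet i Riera \cite{MR}. Our conventions are fixed in Section \ref{sec2}.

To extract invariants from (\ref{vortex}) one has to compactify the space of solutions. For closed $\Sigma$ this was done in \cite{CGMS} for aspherical targets, by Mundet i Riera \cite{MR} for circle actions, and by Ott \cite{Ott} for all compact connected groups. When $\Sigma$ has cylindrical ends, energy can also escape to infinity. Venugopalan \cite{SV} treated this problem for K\"ahler targets with a free action on $\mu^{-1}(0)$. Chen and Wang \cite{CW} assume only that $0$ is a regular value of $\mu$. The reduction $\cX_0=[\mu^{-1}(0)/G]$ is then an orbifold, and a vortex of finite energy tends along each end to one of its sectors $\cX_0^{(g)}$.

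In this paper we give a short proof of the compactness theorem of Chen and Wang. The main difficulty is to show that a long cylinder on which a vortex has small energy density carries almost no energy, and that the vortex does not drift along $\cX_0$ there. In \cite{CW} this is done by constructing a circle-valued action functional on a loop space, studying its critical set and proving a gradient inequality. Here it follows from the estimate
\begin{equation}\label{intro:neck}
\int_{[a,b]\times S^1}\sqrt e\ \le\ 3L\max\big\{\sqrt{e(t,\theta)}\ :\ t\le a+L\ \text{ or }\ t\ge b-L\big\},
\end{equation}
which holds whenever the energy density $e$ is small, with $L$ independent of $b-a$.

In Section \ref{sec2} we obtain convergence over compact sets from Uhlenbeck's theorem, elliptic regularity and Gromov's theorem for holomorphic curves. This needs no mean value inequality or removable singularity theorem for vortices. In Section \ref{sec3} we prove (\ref{intro:neck}), without using any of these three results, and deduce the existence of asymptotic limits. In Section \ref{sec4} we define the coarse moduli space $|\cN_\Sigma(X,P,B)|$ of finite energy vortices in a class $B$, the set $\cS_{\Sigma;B}$ of webs of stable weighted trees, and the space $|\cN_\Gamma|$ of stable vortices of type $\Gamma$. In Section \ref{sec5} we prove the following result, which is Theorem B of \cite{CW}.

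\vspace{2mm}
\noindent{\bf Main Theorem} (Theorem \ref{thm:main}) {\em Suppose that $0$ is a regular value of $\mu$ and that $\Sigma$ has any genus and $k\ge1$ cylindrical ends. Then $|\cN_\Sigma(X,P,B)|$ is the top stratum of a compact stratified topological space
\[
|\overline\cN_\Sigma(X,P,B)|=\bigsqcup_{\Gamma\in\cS_{\Sigma;B}}|\cN_\Gamma|
\]
with finitely many non-empty strata. The vortices with limits in prescribed sectors $\cX_0^{(g_1)},\dots,\cX_0^{(g_k)}$ likewise form the top stratum of a compact stratified space
\[
|\overline\cN_\Sigma(X,P,B;\{(g_i)\})|=\bigsqcup_{\Gamma\in\cS_{\Sigma;B}}|\cN_\Gamma((g_1),\dots,(g_k))| .
\]}

\begin{remark}
The proof in \cite{CW} consists in finding a limit for a subsequence of any sequence in the top stratum. We do this for sequences in all strata, and we specify the topology. As in \cite{CW}, it is not asserted that the top stratum is dense or that the space is Hausdorff. The coefficient ring for $B$ is discussed in Remark \ref{rem:coeff}.
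\end{remark}

Several of our tools have precedents. Decay estimates for vortices have been derived from isoperimetric inequalities for a local action by Gaio and Salamon \cite{GaS} and Ziltener \cite{Zil1}, and with finite stabilizers by Chen, Wang and Wang \cite{CWW} and Tian and Xu \cite{TX}. The closest to Lemma \ref{lem:stokes} is \cite[Section 4]{TX}, where a short loop is gauged into a slice. Finite covers of the circle are also used in \cite{CW}. Our simplification is to gauge a whole cylinder of bounded length into a slice. One primitive of $\omega$ then suffices, so there is no action to define, no choices to compare and no energy--action identity to prove. The comparison of three consecutive blocks is modelled on the long cylinder estimates for holomorphic curves in \cite{IS}. Applying the compactness theorem of \cite{IS} to graphs of vortices is the method of \cite{MR} for circle actions. Finally, we locate all breaking levels in advance, as Cieliebak and Mohnke \cite{CM} do in symplectic field theory.

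\section{Review of symplectic vortices and their local limits}\label{sec2}

\subsection{Vortices and bubbled vortices}\

Throughout, $G$ is compact and connected, and its Lie algebra $\fg$ has an invariant inner product. We write $\xi_X(x)=\frac{d}{ds}|_{s=0}\exp(s\xi)x$, so that $d\la\mu,\xi\ra=\omega(\xi_X,\cdot)$. We fix an invariant compatible almost complex structure $J$ and use the metric $\omega(\cdot,J\cdot)$. Since $0$ is a regular value, all points of $\mu^{-1}(0)$ have finite stabilizers.

Put $S^1=\R/\Z$. For an interval $I$ let $Z_I=I\times S^1$ be the flat cylinder with complex coordinate $t+i\theta$. The surface $\Sigma$ is connected, and outside a compact set it consists of $k$ copies of $Z_{(0,\infty)}$. Let $S$ denote either $\Sigma$ or an open cylinder. A {\em truncation} of $S$ is a compact subsurface obtained by cutting every end along a circle $t=\mathrm{const}$.

Every principal $G$-bundle over $S$ is trivial. So we regard $A$ as a $\fg$-valued $1$-form and $u$ as a map $S\to X$. Then $d_Au=du+A_X(u)$, its complex antilinear part is $\bar\p_{J,A}(u)$, and $g:S\to G$ acts by
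\[
g^*(A,u)=(g^{-1}dg+g^{-1}Ag,\ g^{-1}u).
\]
The Yang--Mills--Higgs energy density of a vortex is $e=\frac12|d_Au|^2+|\mu(u)|^2$. Thus $|\mu(u)|\le\sqrt e$, and $|d_Au(\zeta)|\le\sqrt e$ for unit vectors $\zeta$. If $\nu$ is the area form, a pointwise computation \cite[Proposition 3.1]{CGS} gives
\begin{equation}\label{energy}
e\,\nu=u^*\omega-d\la\mu(u),A\ra .
\end{equation}
For any pair $(A,u)$ the right hand side is gauge invariant. It is the Chern--Weil form of the class $[\omega-\mu]\in H^2_G(X;\R)$.

\begin{definition}
A {\em bubbled vortex} $w$ on $S$ is a vortex $(A,u)$ together with finitely many trees of $J$-holomorphic spheres in $X$, attached to $u$ at distinct {\em bubble points} of $S$. Every constant sphere must carry at least three nodes. A gauge transformation $g$ acts on the tree at $z$ by $g(z)^{-1}$. The energy $E(w)$ is $\int_Se\,\nu$ plus the areas of the spheres. By convention $e=\infty$ at the bubble points.
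\end{definition}

A non-constant sphere has area at least some $\hbar_0>0$ \cite[Section 4.1]{McS}, so there are at most $E(w)/\hbar_0$ bubble points. Define an almost complex structure on $S\times X$ by
\[
J_A(\zeta,v)=\big(j\zeta,\ Jv+JA(\zeta)_X-A(j\zeta)_X\big).
\]
By the first equation in (\ref{vortex}), the graph of $u$, with the spheres placed in the fibres, is a stable $J_A$-holomorphic curve $f:C\to S\times X$. We call it the {\em graph} of $w$.

\subsection{Convergence over compact sets}\

Fix $p>2$. We allow vortices of class $W^{1,p}_\loc$ and gauge transformations of class $W^{2,p}_\loc$.

A {\em parametrization} of a nodal curve $C$ by a compact surface $K$ with boundary is a continuous surjection $\sigma:K\to C$ which collapses disjoint interior circles to the nodes and is a diffeomorphism elsewhere. Maps $f_n:C_n\to M$ {\em Gromov converge} to $f:C\to M$ if there are parametrizations $\sigma_n,\sigma$ by the same $K$ with the following properties in the interior of $K$. First, $f_n\sigma_n\to f\sigma$ locally uniformly. Second, a compact set which misses the circles of $\sigma$ misses those of $\sigma_n$ for large $n$, and on it the induced complex structures converge smoothly and $f_n\sigma_n\to f\sigma$ in $W^{1,p}$.

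We use three classical results. None of them concerns behaviour at infinity.

\begin{itemize}
\item[{\bf (U)}] (\cite{Uh}, \cite[Theorem A$'$]{We}) If the curvatures of a sequence of connections on $S$ are bounded in $L^p$ on each compact set, then after gauge transformations a subsequence converges weakly in $W^{1,p}_\loc$, and hence locally uniformly.

\item[{\bf (R)}] (Bootstrapping in Coulomb gauge; \cite[Section 3]{CGMS}, and \cite{Zil} for domains that are not closed) Every vortex is gauge equivalent to a smooth one. If vortices converge weakly in $W^{1,p}_\loc$ to a smooth vortex, then after gauge transformations a subsequence converges to it in $C^\infty_\loc$.

\item[{\bf (G)}] (\cite{Gro}, in the form of \cite[Theorem 1.1]{IS}) Let $J_n\to J_\infty$ be a locally uniformly convergent sequence of continuous almost complex structures on a manifold $M$. Let $f_n:C_n\to M$ be stable $J_n$-holomorphic curves in a fixed compact set, with $\|df_n\|_{L^2}$ bounded. Suppose that the $C_n$ have parametrizations by one surface $K$ which induce the same complex structure on a collar of $\p K$. Then a subsequence Gromov converges to a stable $J_\infty$-holomorphic curve of class $W^{1,p}_\loc$, with the parametrizations unchanged on a smaller collar.
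\end{itemize}

\begin{definition}
Let $w_n$ be bubbled vortices on open sets exhausting $S$. They {\em converge locally} to a bubbled vortex $w$ on $S$ if, after gauge transformations, $A_n\to A$ weakly in $W^{1,p}_\loc$ and the graphs Gromov converge over every sufficiently large truncation $K$, with parametrizations by $K$ equal to the identity on a collar.
\end{definition}

\begin{lemma}\label{lem:local}
Suppose that $w_n$ converges locally to $w$.
\begin{enumerate}
\item Away from the bubble points of $w$, we have $u_n\to u$ in $W^{1,p}_\loc$ and $e_n\to e$ locally uniformly.
\item $E(w)\le\liminf E(w_n)$.
\item Over a large truncation and for large $n$, the dual tree of $w_n$ is obtained from that of $w$ by contracting edges. The class of a sphere of $w_n$ is the sum of the classes of the corresponding spheres of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection of $f_n\sigma_n$ to $S$ is holomorphic, so it converges smoothly away from the circles of $\sigma$. On the main component its limit is a diffeomorphism. Composing with the inverses gives $u_n\to u$, and (R) gives $e_n\to e$. Since $A_n\to A$ uniformly, the energy converges on every compact set missing the circles of $\sigma$. This proves (2).

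For (3), surround the circles of $\sigma$ by thin annuli which $f\sigma$ maps into small balls. For large $n$ they contain the circles of $\sigma_n$. A $J$-holomorphic sphere in a small ball is constant. So by stability each annulus contains at most one circle of $\sigma_n$, and that circle is parallel to its core. The claim on classes now follows from uniform convergence.
\end{proof}

\begin{proposition}\label{prop:local}
A sequence of bubbled vortices of bounded energy on open sets exhausting $S$ has a locally convergent subsequence.
\end{proposition}

\begin{proof}
The second equation in (\ref{vortex}) gives $|F_{A_n}|\le\max_X|\mu|$. Apply (U), after cutting off $A_n$ near the edge of its domain. We get $A_n\to A$, and hence $J_{A_n}\to J_A$ locally uniformly.

We may assume that the bubble points of the $w_n$ accumulate at only finitely many points of $S$. Let $K$ be a truncation with these points in its interior. The graphs over $K$ have parametrizations equal to the identity on a fixed collar. Their derivatives are bounded in $L^2$, because $du_n=d_{A_n}u_n-(A_n)_X$. By (G) a subsequence converges to a stable $J_A$-holomorphic curve $f:C\to K\times X$.

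The projection $C\to K$ is holomorphic and is the identity on a collar, so it has degree one. Hence one component maps isomorphically onto $K$ and the others map to points. As $C$ is parametrized by $K$, the others form trees of spheres. Thus $f$ is the graph of a solution $u$ of $\bar\p_{J,A}(u)=0$ with bubbles attached. As in the proof of Lemma \ref{lem:local}(1), $u_n\to u$ almost everywhere. So the second equation in (\ref{vortex}) passes to the weak limit.

Now exhaust $S$ by truncations and take a diagonal subsequence. The limits $u$ agree on overlaps. So do the bubble points, which are the points over which the limit of the images $f_n(C_n)$ is not a single point. Their number is at most $\sup E(w_n)/\hbar_0$, so one truncation contains them all in its interior. Its parametrizations, extended by the identity, serve for all larger truncations.
\end{proof}

\begin{corollary}\label{cor:small}
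For every $\eta>0$ there is $\hbar(\eta)>0$ such that a bubbled vortex on $Z_{(-1,1)}$ of energy less than $\hbar(\eta)$ satisfies $e\le\eta$ on the circle $t=0$.
\end{corollary}

\begin{proof}
Otherwise there are counterexamples with energy tending to zero. A local limit has zero energy, and hence no bubbles. This contradicts Lemma \ref{lem:local}(1).
\end{proof}

\section{Symplectic vortices on a long cylinder}\label{sec3}

In this section we prove (\ref{intro:neck}) and use it to construct asymptotic limits. By (R) we may take all vortices to be smooth.

\subsection{The slice gauge}\

Let $x\in\mu^{-1}(0)$, and let $V$ be the image under the exponential map of a small open ball in the normal space to the orbit at $x$. We call $U=G\cdot V$ a {\em tube}. By the slice theorem $U$ is open, and $G\times V\to U$ is a covering whose deck group is the finite stabilizer $G_x$. Since $V$ is small and complementary to the orbits, there is a constant $c$ with
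\begin{equation}\label{transverse}
|\dot y|+|\xi|\le c\,|\dot y+\xi_X(y)|\qquad\text{for all } y\in V,\ \dot y\in T_yV,\ \xi\in\fg .
\end{equation}
Since $V$ is a ball, $\omega|_V=d\beta$ for a $1$-form $\beta$ whose coefficients are Lipschitz in the linear coordinates of $V$.

For a vortex on a cylinder put $\varepsilon(t)=\int_{S^1}e(t,\theta)\,d\theta$.

\begin{lemma}\label{lem:stokes}
For each tube $U$ there is $c_U>0$ such that every vortex on $Z_{[a,b]}$ with image in $U$ satisfies
\[
\int_a^b\varepsilon(t)\,dt\le c_U\big(\varepsilon(a)+\varepsilon(b)\big).
\]
\end{lemma}

\begin{proof}
Let $r=|G_x|$ and pull the vortex back to $[a,b]\times\R/r\Z$. There $u$ lifts to $G\times V$, that is, $u=gv$ with $v$ taking values in $V$. Write $g^*(A,u)=(A',v)$. By (\ref{transverse}) and (\ref{energy}),
\[
|\p_\theta v|+|A'(\p_\theta)|\le c\sqrt e,\qquad e\,\nu=d\alpha,\quad\text{where }\ \alpha=v^*\beta-\la\mu(v),A'\ra .
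\]
Let $\oint$ denote integration over the circle $\{t\}\times\R/r\Z$. A form with constant coefficients integrates to zero over a loop in $V$, so we may subtract from $\beta$ its value at $v(t,0)$. With a constant $c'$ depending only on $V$ and $\beta$, this gives
\begin{equation}\label{boundary}
\Big|\oint\alpha\Big|\le c'\Big(\oint|\p_\theta v|\Big)^2+\oint|\mu(v)|\,|A'(\p_\theta)|\le(c'c^2r+c)\oint e=r\,c_U\,\varepsilon(t),
\end{equation}
where $c_U=c'c^2r+c$. Now apply Stokes' theorem and divide by $r$.
\end{proof}

\begin{proposition}\label{prop:neck}
There are $\eta,L>0$ such that every vortex on $Z_{[a,b]}$ with $e\le\eta$ satisfies
\[
\int_{Z_{[a,b]}}\sqrt e\ \le\ 3L\max\big\{\sqrt{e(t,\theta)}\ :\ t\le a+L\ \text{ or }\ t\ge b-L\big\}.
\]
\end{proposition}

\begin{proof}
Cover $\mu^{-1}(0)$ by finitely many tubes. Let $c_0$ be the largest of their constants $c_U$, and put $L=32c_0$. On a subcylinder of length at most $3L$ we have $|\mu(u)|\le\sqrt\eta$, and the image of $u$ in $X/G$ has diameter at most $(3L+1)\sqrt\eta$. By the Lebesgue number lemma we can fix $\eta$ so small that each such subcylinder is mapped into one of the tubes.

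If $b-a\le2L$ there is nothing to prove. Otherwise cut the cylinder into $m\ge3$ blocks of equal length $\ell\in[L/2,L]$, and let $x_j$ be the square root of the energy of the $j$-th block. Let $1<j<m$. For $t$ in the $j$-th block, the cylinder $Z_{[t-\ell,t+\ell]}$ contains that block. So Lemma \ref{lem:stokes} gives $x_j^2\le c_0(\varepsilon(t-\ell)+\varepsilon(t+\ell))$. Integrating in $t$, we get $\ell x_j^2\le c_0(x_{j-1}^2+x_{j+1}^2)$. As $\ell\ge16c_0$,
\[
x_j\le\tfrac14(x_{j-1}+x_{j+1}).
\]
Summing over $1<j<m$ and absorbing the interior terms on the left, we find
\begin{equation}\label{sum}
x_2+\dots+x_{m-1}\le\tfrac12(x_1+x_m).
\end{equation}
By the Cauchy--Schwarz inequality, $\int\sqrt e\le\sqrt\ell\,\sum_jx_j\le\frac32\sqrt\ell\,(x_1+x_m)$. Finally, $x_1$ and $x_m$ are at most $\sqrt\ell$ times the maximum in the statement.
\end{proof}

We fix these constants $\eta$ and $L$ from now on, and put $\hbar=\hbar(\eta)$.

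\subsection{Asymptotic behaviour of finite energy vortices}\

Let $G$ act on $X\times G$ by the given action and by conjugation. The sum of the distances on $X$ and $G$ makes $Q=(X\times G)/G$ a compact metric space. It contains the coarse space of the inertia orbifold of $\cX_0$,
\[
\Crit=\{(x,g):\mu(x)=0,\ gx=x\}/G=\bigsqcup_{(g)}|\cX_0^{(g)}| ,
\]
where the sectors are distinguished by the conjugacy class of $g$. Every stabilizer in a tube about $x$ is conjugate to a subgroup of $G_x$. So there are finitely many sectors, and each is open and closed in $\Crit$.

For a vortex on $Z_I$, let $h(t,\theta)$ be the holonomy of $A$ around $\{t\}\times S^1$, based at $(t,\theta)$. The map
\[
q=[u,h]:Z_I\longrightarrow Q
\]
is gauge invariant.

\begin{lemma}\label{lem:diam}
We have $\diam q(Z_I)\le2\int_{Z_I}\sqrt e+\sup_{Z_I}\sqrt e$.
\end{lemma}

\begin{proof}
In a frame which is parallel along a circle, $h$ is constant and $|\p_\theta u|\le\sqrt e$. So the image of each circle has diameter at most $\frac12\sup\sqrt e$. In temporal gauge $A=\xi\,d\theta$ we have $|\p_tu|\le\sqrt e$ and $\p_t\xi=-\mu(u)$, whence $|\p_th|\le\int_{S^1}\sqrt e\,d\theta$. The distance from $q(t,\theta)$ to $q(t',\theta)$, averaged over $\theta$, is therefore at most $2\int_{Z_I}\sqrt e$.
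\end{proof}

\begin{corollary}\label{cor:limit}
Let $w$ be a bubbled vortex of finite energy on $\Sigma$ or $Z_\R$.
\begin{enumerate}
\item Along each end, $e\to0$ uniformly and $q$ converges uniformly to a point of $\Crit$.
\item If the domain is $Z_\R$ and $E(w)>0$, then $e>\eta$ somewhere, and $E(w)\ge\hbar$.
\end{enumerate}
\end{corollary}

\begin{proof}
Corollary \ref{cor:small} gives $e\to0$. So Proposition \ref{prop:neck} extends to infinite cylinders of finite energy, where an infinite endpoint contributes nothing to the maximum. In particular $\int_{Z_{[T,\infty)}}\sqrt e\to0$ as $T\to\infty$, and $q$ converges by Lemma \ref{lem:diam}. The limit lies in $\Crit$, because $|\mu(u)|\le\sqrt e$ and $\mathrm{dist}(hu,u)\le\int_{S^1}\sqrt e\,d\theta$. If $e\le\eta$ on all of $Z_\R$, the same extension gives $e=0$. Together with Corollary \ref{cor:small}, this proves (2).
\end{proof}

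We call the limit of $q$ the {\em asymptotic limit} of $w$ at that end.

\section{$L^2$-moduli spaces on a Riemann surface with cylindrical ends}\label{sec4}

\subsection{The homology class of a vortex}\

Let $N$ be the least common multiple of the orders of the stabilizers on $\mu^{-1}(0)$, and put $R=\Z[1/N]$. Write $X_G=EG\times_GX$. For a tube $U$ about $x$, the space $U_G$ is homotopy equivalent to $BG_x$. Hence
\begin{equation}\label{acyclic}
H_1(U_G;R)=H_2(U_G;R)=0 .
\end{equation}

Let $w$ be a bubbled vortex of finite energy on $\Sigma$ or $Z_\R$. For each end choose a tube containing the limit orbit, and truncate so far out that the rest of the end has no bubbles and is mapped into this tube. The truncated curve gives a $2$-chain in $X\subset X_G$. By (\ref{acyclic}) each boundary circle can be capped off by a chain in the corresponding $U_G$, uniquely up to boundaries. This defines
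\[
[w]\in H_2^G(X;R).
\]
Moving the cut does not change $[w]$. Neither does changing the tube, since two tubes containing the limit orbit contain a third. A gauge transformation changes the map to $X_G$ by a homotopy over $X/G$, so it also preserves $[w]$.

\begin{remark}\label{rem:coeff}
In \cite{CW} the ends are filled in by orbifold discs, which is a particular choice of caps. The class is written there with integer coefficients, but a disc with a cone point of order $r$ defines a chain only after $r$ is inverted. This is the reason for using $R$. For a free action on $\mu^{-1}(0)$ we have $R=\Z$.
\end{remark}

\begin{lemma}\label{lem:class}
We have $E(w)=\la[\omega-\mu],[w]\ra$.
\end{lemma}

\begin{proof}
On the $r$-fold cover of a boundary circle, take the gauge $(A',v)$ from the proof of Lemma \ref{lem:stokes}. Extend this pair over a disc, with $v$ taking values in $V$. The disc, with coefficient $\pm1/r$, is a cap. The pairing is the integral of the Chern--Weil form over the capped cycle. By (\ref{energy}) the truncated curve contributes its energy. The cap contributes $\pm\frac1r\oint\alpha$, which tends to zero by (\ref{boundary}) as the cut moves to infinity.
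\end{proof}

\subsection{Webs and stable vortices}\

The next two definitions restate those of \cite[Section 5]{CW}. Fix $B\in H_2^G(X;R)$.

\begin{definition}
A {\em web of stable weighted trees} of type $(\Sigma;B)$ consists of a rooted tree $\Gamma_0$ and, for each end $i$, a sequence of rooted trees $T_i(1),\dots,T_i(m_i)$ with $m_i\ge0$. The roots have weights in $H_2^G(X;R)$ and the other vertices have weights in $H_2(X;\Z)$. We require that
\begin{enumerate}
\item the weights pair non-negatively with $[\omega-\mu]$ and add up to $B$;
\item a vertex of weight zero which is not a root has at least three edges;
\item no $T_i(j)$ is a single vertex of weight zero.
\end{enumerate}
The set of isomorphism classes of webs is denoted by $\cS_{\Sigma;B}$.
\end{definition}

Join consecutive roots along each end by edges, starting from the root of $\Gamma_0$. We write $\Gamma\preceq\Gamma'$ if $\Gamma'$ is then obtained from $\Gamma$ by contracting edges and adding the weights of merged vertices. This is a partial order, and its greatest element is the web with one vertex.

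\begin{definition}
A {\em stable vortex} $\bw$ consists of a bubbled vortex $w_0$ of finite energy on $\Sigma$ and, for each end $i$, a chain $w_{i,1},\dots,w_{i,m_i}$ of bubbled vortices of finite positive energy on $Z_\R$. The asymptotic limit of $w_{i,j}$ at $-\infty$ must equal that of its predecessor at $+\infty$, the predecessor of $w_{i,1}$ being the $i$-th end of $w_0$. We call $w_0$ and the $w_{i,j}$ the {\em levels} of $\bw$. Two stable vortices are equivalent if they differ by gauge transformations of the levels, reparametrizations of the trees of spheres, and translations and rotations of the cylinders.
\end{definition}

The dual trees of the levels, weighted by the classes of the vortices and spheres, form a web $\Gamma(\bw)$ by Lemma \ref{lem:class}. Let $|\cN_\Gamma|$ be the set of equivalence classes with web $\Gamma$. Its usual topology is that of $C^\infty_\loc$ convergence of representatives of all vortices and spheres, together with their nodes. It is a quotient of a separable metrizable space by a group action, so it is second countable. The web with one vertex gives the coarse $L^2$-moduli space $|\cN_\Sigma(X,P,B)|$.

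The asymptotic limits at the $k$ outermost ends define a map $\p_\infty:|\cN_\Gamma|\to\Crit^k$. We denote the preimage of $\prod_i|\cX_0^{(g_i)}|$ by $|\cN_\Gamma((g_1),\dots,(g_k))|$.

\section{Compactness of the $L^2$-moduli space}\label{sec5}

The notion of convergence is the analogue of weak chain convergence for instantons \cite{Don}.

\begin{definition}\label{def:conv}
Bubbled vortices $w_n$ of finite energy on $\Sigma$ {\em converge} to a stable vortex $\bw$ if they converge locally to $w_0$, and for each end $i$ there are
\[
0=t^n_0<t^n_1<\dots<t^n_{m_i}<t^n_{m_i+1}=\infty,\qquad t^n_{j+1}-t^n_j\to\infty,
\]
with the following properties.
\begin{enumerate}
\item For $1\le j\le m_i$, the translates $w_n(\cdot+t_j^n)$ converge locally on $Z_\R$ to $w_{i,j}$.
\item For $0\le j\le m_i$, the {\em necks} $Y=\{t_j^n+T\le t\le t_{j+1}^n-T\}$ satisfy
\[
\lim_{T\to\infty}\limsup_{n\to\infty}\Big(E(w_n|_Y)+\sup_Ye_n+\diam q_n(Y)\Big)=0 .
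\]
\end{enumerate}
Convergence of bubbled vortices on $Z_\R$ to a non-empty chain is defined by (1) and (2) with $t_0^n=-\infty$. A sequence of classes of stable vortices with chains of fixed lengths converges to the class of $\bw$ if, for suitable representatives, each level converges and the limits, taken in order, make up $\bw$.
\end{definition}

As in \cite[Section 5.6]{McS}, we call a subset of $\bigsqcup_\Gamma|\cN_\Gamma|$ closed if it contains the limits of its convergent sequences. This is the finest topology in which these sequences converge.

\begin{theorem}\label{thm:main}
Let $0$ be a regular value of $\mu$, and let $\Sigma$ have $k\ge1$ cylindrical ends.
\begin{enumerate}
\item The space $|\overline\cN_\Sigma(X,P,B)|=\bigsqcup_{\Gamma\in\cS_{\Sigma;B}}|\cN_\Gamma|$ is compact. Every sequence in it has a subsequence converging in the sense of Definition \ref{def:conv}.
\item Only finitely many strata $|\cN_\Gamma|$ are non-empty. Each is locally closed and carries its usual topology, and its closure lies in $\bigsqcup_{\Gamma'\preceq\Gamma}|\cN_{\Gamma'}|$. The top stratum $|\cN_\Sigma(X,P,B)|$ is open.
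\item The map $\p_\infty$ is continuous on $|\overline\cN_\Sigma(X,P,B)|$. Assertions (1) and (2) also hold for $\bigsqcup_\Gamma|\cN_\Gamma((g_1),\dots,(g_k))|$, whose top stratum consists of the vortices with limits in these sectors.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:class}, all stable vortices in question have energy $\la[\omega-\mu],B\ra$. By Corollary \ref{cor:limit}(2) the number of their levels is bounded. Given a sequence, we may therefore assume that the chains have fixed lengths, and treat one level at a time. So in Steps 1--3, $w_n$ is a sequence of bubbled vortices of bounded energy on $\Sigma$, or of bounded positive energy on $Z_\R$.

\vspace{2mm}
\noindent{\bf Step 1.} (Locating the cylinders) On an end of $\Sigma$, let $\Theta_n$ be the set of $t\ge1$ such that $e_n>\eta$ somewhere on $\{t\}\times S^1$. For $t\in\Theta_n$ the energy on $Z_{(t-1,t+1)}$ is at least $\hbar$, by Corollary \ref{cor:small}. So a maximal $2$-separated subset of $\Theta_n$ has boundedly many points. Add the point $0$ to it. Pass to a subsequence for which the number of points is constant and each gap between consecutive points is bounded or tends to infinity. Discard every point at bounded distance from its predecessor.

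We are left with points $0=t_0^n<t_1^n<\dots<t_m^n$ whose gaps tend to infinity, and $\Theta_n$ lies within a fixed distance $T_0$ of them. On $Z_\R$ we do the same with all $t\in\R$ and without adding $0$. In that case $\Theta_n$ is non-empty by Corollary \ref{cor:limit}(2).

By Proposition \ref{prop:local} we may assume that the translates by $t_1^n,\dots,t_m^n$ converge locally, and that $w_n$ itself does so if the domain is $\Sigma$. The limits have finite energy by Lemma \ref{lem:local}(2). Since $t_j^n\in\Theta_n$ for $j\ge1$, the limits of the translates have positive energy by Lemma \ref{lem:local}(1).

\vspace{2mm}
\noindent{\bf Step 2.} (The necks shrink to points) For $T>T_0$ we have $e_n\le\eta$ on every neck $Y$, so Proposition \ref{prop:neck} applies. Take $T$ beyond the bubble points of the limits. Within distance $L$ of a boundary circle of $Y$, the function $e_n$ then converges uniformly to the energy density of the adjacent limit on $T\le|t|\le T+L$. This density tends to zero as $T\to\infty$. Hence
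\[
\lim_{T\to\infty}\limsup_{n\to\infty}\int_Y\sqrt{e_n}=0 .
\]
The same follows for the energy, since $e_n\le\sqrt\eta\sqrt{e_n}$. It then follows for $\sup_Ye_n$ by Corollary \ref{cor:small}, on replacing $T$ by $T+1$, and for $\diam q_n(Y)$ by Lemma \ref{lem:diam}. This is condition (2) of Definition \ref{def:conv}.

On each boundary circle of $Y$, the map $q_n$ converges to the map $q$ of the adjacent limit, because $A_n$ and $u_n$ converge uniformly there. So the estimate on diameters shows that the asymptotic limits on the two sides of a finite neck agree. For an infinite neck, it shows that the asymptotic limit of $w_n$ converges to that of the outermost limit. In particular the matching conditions between different levels of the original sequence pass to the limit. Thus the limit is a stable vortex, and $\p_\infty$ preserves convergence.

\vspace{2mm}
\noindent{\bf Step 3.} (The class and the web of a limit) Suppose that $w_n$ converges in the sense of Definition \ref{def:conv}. For each neck choose a tube containing the orbit to which it shrinks. For $T$ large and then $n$ large, the neck is mapped into this tube. Cut $w_n$ along the boundary circles of the necks, and cap off the two sides of each cut by opposite chains in the corresponding $U_G$. A capped neck is null-homologous by (\ref{acyclic}). Each remaining piece is, after a gauge transformation, uniformly close to a truncated level of the limit. It is therefore homotopic to that level, by a homotopy which keeps the boundary circles in their tubes. Hence $[w_n]$ is the sum of the classes of the limit levels.

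The necks carry no bubbles. So by Lemma \ref{lem:local}(3) the dual tree of $w_n$ is a contraction of that of the limit. The weights add up correctly on the spheres and in total, hence also on the root. We conclude that
\begin{equation}\label{order}
\bw_n\to\bw\quad\Longrightarrow\quad\Gamma(\bw)\preceq\Gamma(\bw_n)\ \text{ for large } n .
\end{equation}
In particular the limit has class $B$. This proves the assertion on subsequences in (1).

\vspace{2mm}
\noindent{\bf Step 4.} (The strata) A web has only finitely many contractions. So by (\ref{order}) a sequence with pairwise distinct webs has no convergent subsequence, and only finitely many strata are non-empty. By (\ref{order}) again, the unions of the strata with $\Gamma'\preceq\Gamma$ and with $\Gamma'\prec\Gamma$ are both closed. Hence $|\cN_\Gamma|$ is locally closed and the top stratum is open.

The topology induced on a locally closed set is determined by the convergent sequences in it. So it remains to compare the two notions of convergence within $|\cN_\Gamma|$, up to subsequences. If $\bw_n\to\bw$ with the same web, no edge is contracted in (\ref{order}). Then no new cylinder or node forms, and the vortices, the spheres and their nodes converge locally uniformly after reparametrization. No bubble can form in such a sequence, so by Proposition \ref{prop:local} and elliptic regularity the convergence is smooth modulo gauge. Conversely, suppose that representatives converge in $C^\infty_\loc$. Then the levels converge locally. Their energies are fixed by $\Gamma$, so the energy outside a large truncation is small, uniformly for large $n$. There $e_n\le\eta$ by Corollary \ref{cor:small}, and Step 2 gives $\bw_n\to\bw$. This proves (2).

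A finite union of second countable subspaces is Lindel\"of, and a sequentially compact Lindel\"of space is compact. This completes the proof of (1).

\vspace{2mm}
\noindent{\bf Step 5.} (Prescribed sectors) The map $\p_\infty$ preserves convergence, so it is continuous. The product $\prod_i|\cX_0^{(g_i)}|$ is open and closed in $\Crit^k$. Its preimage is therefore open and closed in $|\overline\cN_\Sigma(X,P,B)|$, and inherits (1) and (2).
\end{proof}

\section{Outlook}

No rate of decay was needed above, but the argument supplies one. On a half cylinder of finite energy with $e\le\eta$, apply (\ref{sum}) from the $j$-th block onwards and let $m\to\infty$. This gives $x_{j+1}\le\frac12x_j$, so the energy decays exponentially. The rate is not sharp; for precise rates see \cite{Zil1} and \cite{CWW}.

The constants in Proposition \ref{prop:neck} do not depend on the length of the cylinder. The estimate therefore also applies to the necks of a degenerating family of surfaces with the metrics used in \cite{SV}. We have not pursued this, nor the Fredholm and gluing theory which is needed to define the invariants proposed in \cite{CW}.

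\end{document}
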